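\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newcommand{\ls}{\Omega \mathrm{Ham}(M,\omega)}
\newcommand{\delbar}{\bar{\partial}}
\DeclareMathOperator{\Hess}{Hess}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Virtual Morse theory on $\ls$ from one inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Savelyev's theorem on the leading term of the quantum
characteristic class of a cycle in $\ls$ which is Morse at a circle action.
Earlier proofs construct a special perturbation to make the relevant moduli
space regular. We show that it is regular from the start: the energy inequality
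which reduces it to one point also forces the full linearized operator to be
injective.
\end{abstract}
\maketitle

\section{Introduction}
A loop of Hamiltonian diffeomorphisms of $(M,\omega)$ determines a Hamiltonian
fibration over $S^2$, and holomorphic sections of this fibration bound the Hofer
length of the loop from below. Counting the sections gives the Seidel
representation \cite{Seidel}. By counting them in families, Savelyev \cite{QCC}
obtained a ring homomorphism
\[
\Psi: H_*(\ls,\mathbb{Q})\to QH(M).
\]
In \cite{VMT} he proved that $\Psi$ is non-zero on cycles that look like unstable
manifolds of circle actions for the positive Hofer length $L^+$. He deduced that
such cycles are homologically non-trivial and cannot be pushed below the length
of the circle action. The purpose of this note is to simplify the proof of his
theorem.

\subsection{Morse cycles and $\Psi$}
Let $(M^{2n},\omega)$ be closed, connected and monotone, so that
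$[\omega]=\kappa\, c_1(TM)$ with $\kappa>0$. Let $\gamma$ be a circle action
generated by a Morse Hamiltonian $H$ of mean zero. The level sets of $H$ are
connected \cite{Atiyah}, so its maximum is attained at a single point
$x_{\max}$. In suitable symplectic coordinates
$T_{x_{\max}}M\simeq\mathbb{C}^n$, the linearized action is diagonal with
entries $e^{2\pi i k_l\theta}$. With the conventions of
Section~\ref{sec.prelim} the weights $k_l$ are negative integers. The
\emph{virtual index} of $\gamma$ is
\[
I^{virt}(\gamma)=\sum_{l=1}^n 2(|k_l|-1).
\]

\begin{definition}[\cite{VMT}]
A smooth map $h:B\to\ls$ is \emph{Morse at $\gamma$} if $L^+\circ h$ has exactly
one global maximum point $b_0$, its Hessian there is non-degenerate, and
$h(b_0)=\gamma$.
\end{definition}

The following is \cite[Theorem 1.2]{VMT}, with the meaning of the corrections
spelled out.

\begin{theorem}[Savelyev]\label{thm.main}
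Let $B$ be a closed oriented manifold of dimension $I^{virt}(\gamma)$, and let
$h:B\to\ls$ be Morse at $\gamma$. Then
\[
0\neq\Psi(h)=\pm[pt]\cdot e^{iL^+(\gamma)}+\text{corrections}\quad\in QH(M).
\]
The corrections come from section classes of coupling energy less than
$L^+(\gamma)$, and lie in $H_{>0}(M,\mathbb{C})$.
\end{theorem}

\subsection{Transversality and earlier proofs}
For a suitable connection, the only holomorphic section of top coupling energy
is the constant section $\sigma$ at $x_{\max}$. This observation is due to
Seidel. It appears in McDuff--Tolman \cite[Lemma 3.1]{MT} for one loop, and in
\cite[Section 3]{VMT} for families. The difficulty in Theorem~\ref{thm.main} is
to show that $\sigma$ counts as $\pm1$, since within its own fibration it is
obstructed whenever $I^{virt}(\gamma)>0$.

In \cite{VMT} this takes four steps. The holomorphic structure of the normal
bundle of $\sigma$ is used to show that the linearized operator has no kernel
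when the parameter $b\in B$ is frozen. An abstract perturbation then removes any
remaining kernel. Surjectivity of a universal linearized operator is used to
realize that perturbation by coupling forms of a special shape. Finally, an area
functional on these forms is studied in order to exclude new solutions.
Savelyev's later ``automatic transversality'' theorem
\cite[Theorem 1.20]{MTH}, see also \cite[Section 3]{Inj}, treats more general
geodesics. It takes the first step as a hypothesis, verified in various cases,
and still perturbs to remove a possible kernel in the directions of $B$. For
coadjoint orbits and cycles coming from the loop group, Chow \cite{Chow} obtains
finer information about $\Psi$ from quilted Floer theory.

Here all four steps are omitted, because there is no kernel to remove. We keep
the coupling form of \cite{VMT}, with a different cutoff function, and write the
standard energy inequality (cf.\ \cite[Sections 2.2 and 8.1]{MS}) for
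\emph{all} smooth sections $u$. In the class of $\sigma$, it says that
$\|\delbar u\|^2$ dominates both the drop of $L^+$ from its maximum and the
average drop of the Hamiltonian along $u$. On a path tangent to the kernel,
$\|\delbar u\|^2$ vanishes to fourth order. The two maxima are non-degenerate,
so the path has zero velocity. This use of the inequality, a parametric relative
of the Bochner vanishing argument, is the only new ingredient. Beyond the
definition of $\Psi$, the analysis required is elliptic regularity,
Riemann--Roch, Gromov compactness and the implicit function theorem.

\subsection{The Hofer index}
By Ustilovsky \cite{U}, $\gamma$ is a smooth critical point of $L^+$. Let
$I^H(\gamma)$ be the supremum of the dimensions of subspaces of $T_\gamma\ls$ on
which the Hessian is negative definite. Our injectivity statement holds in every
dimension, and so it has the following by-product.

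\begin{corollary}\label{cor.index}
$I^H(\gamma)\leq I^{virt}(\gamma)$, whether or not $M$ is monotone.
\end{corollary}

The reverse inequality is due to Karshon and Slimowitz \cite{KS}. Equality was
conjectured in \cite{VMT}, and was proved by Savelyev \cite{Index} using the
calculus of variations.

\section{Preliminaries on $L^+$ and $\Psi$}\label{sec.prelim}
This section fixes conventions and recalls the definitions from \cite{QCC,VMT}.

\subsection{Loops and fibrations}
Let $h:B\to\ls$ be smooth, and write $h_{b,\theta}$ for the value of $h(b)$ at
$\theta\in\mathbb{R}/\mathbb{Z}$. Define $V^b_\theta$ and $H^b_\theta$ by
\[
\partial_\theta h_{b,\theta}=V^b_\theta\circ h_{b,\theta},\qquad
\omega(V^b_\theta,\cdot)=-dH^b_\theta,\qquad \int_M H^b_\theta\,\omega^n=0 .
\]
The positive Hofer length is $L^+(h(b))=\int_0^1\max_M H^b_\theta\,d\theta$.

Cover $S^2=\mathbb{C}\cup\{\infty\}$ by $U_0=S^2\setminus\{\infty\}$ and
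$U_\infty=S^2\setminus\{0\}$. On the cylinder $U_0\cap U_\infty$ write
$z=e^{-2\pi(s+i\theta)}$. The Hamiltonian fibration $P_h\to B\times S^2$ is glued
from $B\times M\times U_0$ and $B\times M\times U_\infty$ by
\[
(b,x,z)_0\sim(b,h_{b,\theta}(x),z)_\infty .
\]
(This is the orientation convention of \cite{VMT}, as made explicit in
\cite[Section 2]{Bott}.) Let $\pi:X_b\to S^2$ be the part of $P_h$ over $b$. As
in \cite{VMT}, the $X_b$ are understood to be modelled on a single Hamiltonian
fibration $X$, which is automatic for connected $B$.

Let $T^v$ be the vertical tangent bundle of $P_h\to B\times S^2$, and let
$\mathcal{C}\in H^2(P_h,\mathbb{R})$ be the coupling class \cite{GLS}. On $X_b$
this class is represented by any \emph{coupling form}, that is, a closed 2-form
$\Omega$ which equals $\omega$ on the fibers and for which the fiber integral of
$\Omega^{n+1}$ is zero. For the class $A\in H_2(P_h)$ of a section of some $X_b$,
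put
\[
E(A)=-\mathcal{C}(A),\qquad d(A)=\dim B+2n+2\langle c_1(T^v),A\rangle .
\]
The number $E(A)$ is the \emph{coupling energy}. Two section classes of $X$
differ by a class from $H_2(M)$, so monotonicity gives
\begin{equation}\label{eq.monotone}
d(A)-d(A')=\tfrac{2}{\kappa}\bigl(E(A')-E(A)\bigr).
\end{equation}

\subsection{Holomorphic sections and $\Psi$}
Choose coupling forms $\Omega_b$ on $X_b$, smoothly in $b$, and an
$\omega$-compatible complex structure $j$ on $T^v$. We call this choice the
\emph{data}. The $\Omega_b$-orthogonal complement of $T^v$ is a connection on
$X_b$. For a section $u$ of $X_b$, let $\nabla u$ be the vertical part of $du$
and set
\[
\delbar_b u=\tfrac12(\nabla u+j\circ\nabla u\circ i).
\]
The section is \emph{holomorphic} if $\delbar_bu=0$. Equivalently, it is
holomorphic for the almost complex structure $J_b$ on $X_b$ which is $j$
vertically and the lift of $i$ horizontally.

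After trivializing the family $\{X_b\}$ locally in $B$, we may linearize
$(b,u)\mapsto\delbar_bu$ at a zero. This gives an operator
\begin{equation}\label{eq.D}
D:T_bB\oplus W^{1,p}(u^*T^v)\to L^p(\Lambda^{0,1}\otimes u^*T^v),\qquad p>2 .
\end{equation}
It sends the first summand to smooth forms, and on the second it is a real linear
Cauchy--Riemann operator. So its kernel consists of smooth elements, and by
Riemann--Roch \cite[Theorem C.1.10]{MS} it is Fredholm of index $d([u])$.

Let $\mathcal{M}(A)$ be the space of pairs $(b,u)$ with $\delbar_bu=0$ and
$[u]=A$. Suppose that $B$ is closed and oriented. For generic data, the map
$\mathcal{M}(A)\to M$, $(b,u)\mapsto u(0)$, is a pseudocycle, whose class
$a_A\in H_{d(A)}(M)$ does not depend on the data \cite{QCC}. By definition,
$\Psi(h)$ is the finite sum
\[
\Psi(h)=\sum_A a_A\cdot e^{iE(A)}\quad\in QH(M)=H_*(M,\mathbb{C}).
\]

\section{The energy inequality and $\Psi$}
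Let $j$ be arbitrary. Fix a smooth function $\eta:S^2\to[0,1]$ which depends only
on $s$ and has $\eta'(s)>0$ on the whole cylinder. We require that $\eta$ vanish
to infinite order at $z=\infty$, and $1-\eta$ at $z=0$. For example, take
$\eta=(1+\exp(|z|^2-|z|^{-2}))^{-1}$. Define
\[
\Omega_b=
\begin{cases}
\omega-d\bigl(\eta\,H^b_\theta\,d\theta\bigr)&\text{on }M\times U_\infty,\\
\omega+d\bigl((1-\eta)\,(H^b_\theta\circ h_{b,\theta})\,d\theta\bigr)
&\text{on }M\times U_0 .
\end{cases}
\]
These forms are smooth at the poles by the choice of $\eta$. They agree on the
overlap, because the gluing map pulls $\omega$ back to
$\omega+d((H^b_\theta\circ h_{b,\theta})\,d\theta)$. From now on we compute over
the cylinder, in the trivialization $M\times U_\infty$. There
$\Omega_b^{n+1}=-(n+1)H^b_\theta\,\omega^n\wedge d\eta\wedge d\theta$ has zero
fiber integral, so $\Omega_b$ is a coupling form. Its horizontal spaces are
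spanned by $\partial_s$ and $\partial_\theta+\eta V^b_\theta$, and hence
\[
\nabla_su=\partial_su,\qquad \nabla_\theta u=\partial_\theta u-\eta V^b_\theta(u).
\]
Using the metric $\omega(\cdot,j\cdot)$, put
\[
\|\delbar_bu\|^2=\frac14\int|\nabla_su+j\nabla_\theta u|^2\,ds\,d\theta .
\]
By conformal invariance this is, up to a constant factor, the squared $L^2$ norm
of $\delbar_bu$ on the round sphere.

\begin{lemma}\label{lem.energy}
Every smooth section $u$ of $X_b$ satisfies
\begin{equation}\label{eq.main}
\|\delbar_bu\|^2\;\geq\;\Bigl(E([u])-L^+(h(b))\Bigr)
+\int\eta'(s)\Bigl(\max_M H^b_\theta-H^b_\theta(u)\Bigr)\,ds\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq.pullback}
\begin{aligned}
u^*\Omega_b(\partial_s,\partial_\theta)
&=\omega(\partial_su,\partial_\theta u)-\eta\,dH^b_\theta(\partial_su)
-\eta'H^b_\theta(u)\\
&=\omega(\nabla_su,\nabla_\theta u)-\eta'H^b_\theta(u).
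\end{aligned}
\end{equation}
Since $4\omega(v,w)=|v-jw|^2-|v+jw|^2\geq-|v+jw|^2$, integration gives
\[
\|\delbar_bu\|^2\geq E([u])-\int\eta'H^b_\theta(u)\,ds\,d\theta .
\]
This is \eqref{eq.main}, because $\int\eta'\,ds=1$.
\end{proof}

Now let $h$ be Morse at $\gamma$. The fixed point $x_{\max}$ defines a section
$\sigma$ of $X_{b_0}$, constant in both trivializations. It has $\nabla\sigma=0$,
so it is holomorphic, and \eqref{eq.pullback} gives
\[
E([\sigma])=H(x_{\max})=L^+(\gamma).
\]
As a symplectic vector bundle, $\sigma^*T^v$ is a sum of complex lines with
transition functions $e^{2\pi ik_l\theta}$ from $U_0$ to $U_\infty$. These lines
have degrees $k_l$, since $2\pi\theta$ is the argument of the holomorphic
coordinate $1/z$ on $U_\infty$. Therefore
\begin{equation}\label{eq.index}
d([\sigma])=\dim B+2n+2\sum_l k_l=\dim B-I^{virt}(\gamma).
\end{equation}

In the next statement $B$ may be non-compact and of any dimension, and $M$ need
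not be monotone.

\begin{proposition}\label{prop.main}
Let $h:B\to\ls$ be Morse at $\gamma$. For the data above:
\begin{enumerate}
\item the only pair $(b,u)$ with $\delbar_bu=0$ and $E([u])\geq L^+(\gamma)$ is
$(b_0,\sigma)$;
\item the operator $D$ of \eqref{eq.D} at $(b_0,\sigma)$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Whenever $E([u])\geq L^+(\gamma)$, both terms on the right of \eqref{eq.main}
are non-negative. Each of them is then at most $\|\delbar_bu\|^2$.

(1) Here both terms vanish. The first gives $b=b_0$. As $\eta'>0$, the second
then gives $u=x_{\max}$ on the cylinder, so $u=\sigma$.

(2) Let $D(\beta,\xi)=0$. Set $b_t=t\beta$ in a chart centered at $b_0$. In the
local trivialization of $\{X_b\}$ used to define $D$, let
$u_t=\exp_\sigma(t\xi)$, where $\exp$ is a fiberwise exponential map, and regard
$u_t$ as a section of $X_{b_t}$. The form $\delbar_{b_t}u_t$ depends smoothly on
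$t$ and $z\in S^2$. At $t=0$ it vanishes, and so does its $t$-derivative
$D(\beta,\xi)$. It is therefore $O(t^2)$ uniformly on $S^2$, and
\[
\|\delbar_{b_t}u_t\|^2=O(t^4).
\]
Since $u_t$ is homotopic to $\sigma$ in $P_h$, we have $E([u_t])=L^+(\gamma)$. So
both terms on the right of \eqref{eq.main} are $O(t^4)$.

The first term is
\[
L^+(\gamma)-L^+(h(b_t))=-\tfrac{t^2}{2}\Hess_{b_0}(L^+\circ h)(\beta,\beta)+o(t^2).
\]
This Hessian is negative definite, so $\beta=0$. Thus $b_t=b_0$ for all $t$, and
the second term is $\int\eta'\,(H(x_{\max})-H(u_t))\,ds\,d\theta$. Divide it by
$t^2$ and let $t\to0$. The integrand is non-negative, so Fatou's lemma gives
\[
-\tfrac12\int\eta'\,\Hess_{x_{\max}}H(\xi,\xi)\,ds\,d\theta\leq0 .
\]
This Hessian is also negative definite, and $\eta'>0$, so $\xi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}
By \eqref{eq.index} the operator $D$ at $(b_0,\sigma)$ has index zero. By
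Proposition~\ref{prop.main}(2) it is therefore invertible. What remains is the
routine comparison of our data with generic data.

Take a sequence of generic data, indexed by $\nu$, converging to ours in
$C^\infty$. Fix a class $A$ with $E(A)\geq L^+(\gamma)$, and suppose that
$(b_\nu,u_\nu)\in\mathcal{M}_\nu(A)$ for infinitely many $\nu$. For a large area
form $\alpha$ on $S^2$, the symplectic forms $\Omega_b+\pi^*\alpha$ tame the
$J_b$, so Gromov compactness applies \cite[Chapters 5 and 8]{MS}. A subsequence
converges to a holomorphic section $u$ of some $X_b$, together with finitely many
non-constant holomorphic spheres $v_m$ in the fibers. The convergence is
$C^\infty$ if there are no such spheres. Now
\[
E([u])=E(A)+\sum_m\omega([v_m])\geq L^+(\gamma).
\]
By Proposition~\ref{prop.main}(1), $(b,u)=(b_0,\sigma)$. Equality therefore
holds, there are no spheres $v_m$, and $A=[\sigma]$.

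Consequently, if $A\neq[\sigma]$ then $\mathcal{M}_\nu(A)$ is empty for large
$\nu$, and $a_A=0$. Moreover, $\mathcal{M}_\nu([\sigma])$ lies in any given
$W^{1,p}$ neighborhood of $(b_0,\sigma)$ once $\nu$ is large. Since $D$ is
invertible, the implicit function theorem provides such a neighborhood which, for
large $\nu$, contains exactly one solution, and this solution is regular. Hence
$a_{[\sigma]}=\pm[pt]$, which gives the leading term.

All remaining classes have $E(A)<L^+(\gamma)$, so $d(A)>d([\sigma])=0$ by
\eqref{eq.monotone}. Their contributions lie in $H_{>0}(M,\mathbb{C})$ and cannot
cancel the point class. Thus $\Psi(h)\neq0$. \qed

\begin{remark}
The proof makes no use of the circle symmetry. It applies unchanged to any loop
$\gamma$ whose Hamiltonians $H_\theta$ all have the same unique, non-degenerate
maximum point $x_{\max}$. One then takes $I^{virt}(\gamma)$ to be
$-2n-2\langle c_1(T^v),[\sigma]\rangle$.
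\end{remark}

\subsection{Proof of Corollary \ref{cor.index}}
Let $N\subset T_\gamma\ls$ be a finite dimensional subspace on which the Hessian
of $L^+$ is negative definite. View its elements as loops $G=\{G_\theta\}$ of
mean zero functions with $G_0=0$. Set
$h_{G,\theta}=\phi_{G_\theta}\circ\gamma_\theta$, where $\phi_{G_\theta}$ is the
time one map of $G_\theta$. On a small ball $B\subset N$ about the origin, $h$ is
Morse at $\gamma$. By Proposition~\ref{prop.main}(2) the index of $D$ is at most
zero, so $\dim N\leq I^{virt}(\gamma)$ by \eqref{eq.index}. \qed

\end{document}
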